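\documentclass[12pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\title{Lagrange interpolation, F-blowups and $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\lmodules{\text{-}\mathbf{mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gldim}{gldim}
\def\GHilb{\mathrm{Hilb}^{G}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Toda and Yasuda which, for a tame
quotient singularity, identifies the $G$-Hilbert scheme with the $e$-th F-blowup
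through a Morita equivalence. The proof rests on one interpolation identity.
It gives the equivalence by an explicit idempotent and works as soon as
$p^{e}\ge\sharp G$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two birational models of a quotient singularity over an
algebraically closed field $k$ of characteristic $p>0$.
Let a finite group $G\subset GL_{d}(k)$ of order prime to $p$ act on
$M=\Spec S$, where $S=k[x_{1},\dots,x_{d}]$, and put $R=S^{G}$ and $X=\Spec R$.
The $G$-Hilbert scheme $\GHilb(M)$ of Ito and Nakamura \cite{IN} is the closure of
the set of free orbits in the Hilbert scheme of $M$.
Yasuda's $e$-th F-blowup $\FB_{e}(X)$ is the closure, in the Hilbert scheme of $X$,
of the set of fibers over smooth points of the Frobenius morphism
\[
X\to X_{e}:=\Spec R^{q},\qquad q=p^{e}.
\]
Yasuda \cite{Y1} proved that the two are isomorphic for large $e$.
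Toda and Yasuda \cite{TY} traced this to a Morita equivalence between $\End_{R}(S)$
and the ring of differential operators
\[
D_{R,e}:=\End_{R^{q}}(R).
\]

The heart of their theorem is that the $R^{q}$-module $S^{q}$ is a direct summand
of a sum of copies of $R$. In \cite{TY} this is deduced from the decomposition of $R$
into modules of covariants, due to Smith and Van den Bergh \cite{SVdB}, and from
Bryant's theorem on symmetric powers \cite{Br}.
A second proof \cite[Proposition 4.1]{Y2}, following Hara \cite{Ha}, uses instead the strong
F-regularity of $R$ and the Cohen-Macaulayness of $\End_{R}(S)$.
Liedtke and Yasuda \cite{LY} rely on the latter to treat linearly reductive group schemes,
and they derive the isomorphism of schemes from the theory of blowups at modules.
Both proofs obtain the summand from an existence theorem, so one may ask:

\begin{prob}
Can the summand be written down?
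\end{prob}

It can, and this leads to a short proof of the main theorem of \cite{TY}
(Theorem 1.3 there), in the following effective form.

\begin{thm}\label{thm-main}
Suppose that $G$ is small and of order prime to $p$, and that $q=p^{e}\ge\sharp G$.
\begin{enumerate}
\item There is an equivalence of abelian categories
$D_{R,e}\lmodules\cong\End_{R}(S)\lmodules$ which sends $R$ to $S$.
\item We have $\gldim D_{R,e}=d$.
\item The schemes $\FB_{e}(X)$ and $\GHilb(M)$ are irreducible components of the moduli
schemes of quotients of the $D_{R,e}$-module $R$ and of the $\End_{R}(S)$-module $S$
respectively. The equivalence induces an isomorphism of these moduli schemes, which restricts to
$\FB_{e}(X)\cong\GHilb(M)$.
\end{enumerate}
\end{thm}

The idea is as follows. Take a polynomial $f$ of degree less than $\sharp G$ which is $1$ at
one point of a free orbit and $0$ at the others. Then
\[
S^{q}\to R,\qquad s\mapsto\sum_{g\in G}g(sf)
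\]
is a split injection, and evaluation at that point provides the splitting.
The identity which produces $f$ also gives, in a few lines, the theorem of Auslander
\cite{Au} needed for (2). For (3) we observe that an equivalence which sends $R$ to $S$
matches their quotients. This replaces both the construction of moduli spaces of stable modules
and the appeal to the isomorphism of \cite{Y1}.
The results that we use without proof are the Morita theorem for a full idempotent,
the Galois theory of fields, Hilbert's syzygy theorem and the existence of Hilbert schemes of points.

\begin{rem}
The plan of deducing a Morita equivalence from mutual direct summands is that of \cite{TY},
and quotients of the $D_{R,e}$-module $R$ already occur in \cite[\S 4]{TY}.
Identities like the one in Lemma \ref{lem-identity} are familiar in the theory of skew group rings; see
\cite[Lemma 2.2]{BL} and \cite[\S 2]{GKMW}.
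The closest relative of Proposition \ref{prop-split} is \cite[Lemma 4.11]{HS}, where
Hashimoto and Symonds use a regular representation inside $S$ to split copies of
$S\otimes_{k}k[G]$ off a high Frobenius direct image of $S$.
Koll\'ar and Tiep \cite{KT} use products of linear forms to find all irreducible
representations in degrees at most $\sharp G$.
The bound $q\ge\sharp G$ was known in \cite{TY} for abelian groups, and an effective bound in general
was left open in \cite[Remark 2.6]{TY}. Our bound could also be obtained by combining \cite{KT}
with the argument of \cite{TY}.
\end{rem}

Section 2 proves (1) and (2), and Section 3 proves (3).
The last subsection, which is not needed for Theorem \ref{thm-main},
restates (3) in the language of stability used in \cite{TY}.

\subsection*{Convention and notation}

We put $n:=\sharp G$ and write $V\subset S$ for the space of linear forms.
That $G$ is \emph{small} means that $1-h$ has rank at least two on $V$ for every $h\ne1$ in $G$.
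Modules are left modules. The $q$-th power map is a $G$-equivariant ring isomorphism
$S\to S^{q}$ which carries $R$ onto $R^{q}$. As in \cite{TY}, we use it to identify
$M\to X$ with $\Spec S^{q}\to X_{e}$, and hence $\End_{R}(S)$ with
\[
A:=\End_{R^{q}}(S^{q}).
\]
We abbreviate $D_{R,e}$ to $D$. The hypotheses of Theorem \ref{thm-main} are in force throughout.

\section{Tame quotient singularities}

\subsection{An interpolation identity}

For each $h\ne1$ in $G$, choose $\ell_{h}\in V$ with $h\ell_{h}\ne\ell_{h}$, and put
\[
\Delta:=\prod_{h\ne1}(\ell_{h}-h\ell_{h})\ne0 .
\]

\begin{lem}\label{lem-identity}
There are finitely many $a_{i},b_{i}\in S$ with $\deg b_{i}<n$ such that, for $g\in G$,
\[
\sum_{i}a_{i}\,g(b_{i})=
\begin{cases}\Delta&(g=1),\\ 0&(g\ne1).\end{cases}
\]
\end{lem}

\begin{proof}
In $S\otimes_{k}S$, expand
\[
\prod_{h\ne1}(1\otimes\ell_{h}-h\ell_{h}\otimes1)=\sum_{i}a_{i}\otimes b_{i},
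\]
so that each $b_{i}$ is a product of at most $n-1$ linear forms.
The ring homomorphism $a\otimes b\mapsto a\,g(b)$ sends this element to
$\prod_{h\ne1}(g\ell_{h}-h\ell_{h})$. For $g=1$ this is $\Delta$.
For $g\ne1$ the factor with $h=g$ vanishes.
\end{proof}

\subsection{Splitting and Morita equivalence}

Recall that $S$ is a free $S^{q}$-module with basis the monomials
$x^{\alpha}=x_{1}^{\alpha_{1}}\cdots x_{d}^{\alpha_{d}}$, $0\le\alpha_{j}<q$.

\begin{prop}\label{prop-split}
There are $R^{q}$-linear maps $\iota:S^{q}\to R$ and $\rho:R\to S^{q}$ with $\rho\iota=1$.
\end{prop}

\begin{proof}
Choose $v\in M(k)$ with $\Delta(v)\ne0$ and put $f:=\Delta(v)^{-1}\sum_{i}a_{i}(v)\,b_{i}$.
By Lemma \ref{lem-identity}, $(gf)(v)$ is $1$ for $g=1$ and $0$ for $g\ne1$.
Let $\rho:S\to S^{q}$ be the $S^{q}$-linear map which sends each basis monomial $x^{\alpha}$
to the constant $x^{\alpha}(v)$. Since $\deg(gf)<n\le q$, the polynomial $gf$ is a $k$-linear combination of
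basis monomials, and so $\rho(gf)=(gf)(v)$.
The map $\iota(s):=\sum_{g}g(sf)$ is $R^{q}$-linear with values in $R$.
As $S^{q}$ is $G$-stable, for $s\in S^{q}$ we get
\[
\rho\iota(s)=\sum_{g}g(s)\,\rho(gf)=\sum_{g}g(s)\,(gf)(v)=s .
\]
It remains to restrict $\rho$ to $R$.
\end{proof}

Thus $\varepsilon:=\iota\rho$ is an idempotent of $D$. We identify $\varepsilon R$ with $S^{q}$ by $\rho$,
and accordingly $\varepsilon D\varepsilon$ with $A$.
The Morita theorem that we need is the following \cite[\S 18]{La}:
if an idempotent $\varepsilon$ of a ring $\Lambda$ is \emph{full}, that is,
$\Lambda\varepsilon\Lambda=\Lambda$, then $N\mapsto\varepsilon N$ is an equivalence
$\Lambda\lmodules\to\varepsilon\Lambda\varepsilon\lmodules$.

\begin{cor}\label{cor-Morita}
The idempotent $\varepsilon\in D$ is full. Hence $N\mapsto\varepsilon N$ is an equivalence
$D\lmodules\to A\lmodules$, and it sends $R$ to $S^{q}$.
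\end{cor}

\begin{proof}
The averaging operator $\frac1n\sum_{g}g$ makes $R$ a direct summand of the $R^{q}$-module
$S\cong(S^{q})^{\oplus q^{d}}$. So the identity of $R$ is a finite sum of $R^{q}$-linear maps
which factor through $S^{q}\cong\varepsilon R$. In other words,
\begin{equation}\label{eq-full}
1=\sum_{j=1}^{q^{d}}u_{j}\,\varepsilon\,w_{j}\qquad\text{for some }u_{j},w_{j}\in D. \qedhere
\end{equation}
\end{proof}

This proves Theorem \ref{thm-main} (1).
Since $\varepsilon D\cong\Hom_{R^{q}}(R,S^{q})$, our functor is
$\Hom_{R^{q}}(R,S^{q})\otimes_{D}-$. It is therefore independent of the choices made, and it
is the equivalence of \cite[Corollary 2.7]{TY}.

\subsection{Global dimension}

Let $S*G=\bigoplus_{g\in G}Sg$ be the skew group ring.

\begin{prop}[Auslander \cite{Au}]\label{prop-Auslander}
The natural map $S*G\to\End_{R}(S)$ is bijective.
\end{prop}

\begin{proof}
Let $L$ be the fraction field of $S$, so that $L^{G}$ is that of $R$ and $L=S\otimes_{R}L^{G}$.
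By Galois theory, $G$ is an $L$-basis of $\End_{L^{G}}(L)$.
So every $\phi\in\End_{R}(S)$ is uniquely of the form $\sum_{g}c_{g}g$ with $c_{g}\in L$,
and we have to show that $c_{g}\in S$. Replacing $\phi$ with $\phi g^{-1}$, it suffices to treat $c_{1}$.
For every choice of the $\ell_{h}$, Lemma \ref{lem-identity} gives
\[
c_{1}\Delta=\sum_{g}c_{g}\sum_{i}a_{i}\,g(b_{i})=\sum_{i}a_{i}\,\phi(b_{i})\in S .
\]
Let $\pi$ be a prime element of $S$. The linear forms divisible by $\pi$ form a space of dimension
at most one, whereas $\dim(1-h)V\ge2$ for $h\ne1$.
Hence we can choose the $\ell_{h}$ so that $\pi\nmid\Delta$.
Thus no prime divides the denominator of $c_{1}$, and $c_{1}\in S$.
\end{proof}

\begin{cor}
We have $\gldim D=d$.
\end{cor}

\begin{proof}
By Corollary \ref{cor-Morita} and Proposition \ref{prop-Auslander}, it suffices to show that
$\gldim S*G=d$, for which we recall the standard argument.
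A projective resolution over $S*G$ is also one over $S$.
Hence the module $k=S/(x_{1},\dots,x_{d})$ has projective dimension at least $d$ over $S*G$.
Moreover $\Hom_{S*G}(-,-)=\Hom_{S}(-,-)^{G}$, and taking invariants is exact because $p\nmid n$.
Hence $\Ext^{i}_{S*G}(-,-)=\Ext^{i}_{S}(-,-)^{G}$, which vanishes for $i>d$.
\end{proof}

This proves Theorem \ref{thm-main} (2).

\begin{rem}
The hypothesis $p\nmid n$, which \cite{TY} imposes in \S 2.2, cannot be dropped.
Proposition \ref{prop-Auslander} does not use it, and $S*G$ is free over $k[G]$.
If $p\mid n$, then $k$ has infinite projective dimension over $k[G]$, hence over $\End_{R}(S)$.
So (1) and (2) cannot both hold.
\end{rem}

\section{Moduli spaces of quotient modules}

For a commutative $R^{q}$-algebra $C$, a subscript $C$ will denote $-\otimes_{R^{q}}C$.

\subsection{The two moduli schemes}

Let $(E,\Lambda)$ be $(R,D)$ or $(S^{q},A)$, so that $\Lambda=\End_{R^{q}}(E)$.
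The moduli functor of quotients of the $\Lambda$-module $E$ is
\[
W_{E}(C):=\{\,\Lambda_{C}\text{-submodules }I\subset E_{C}\mid E_{C}/I\text{ is a projective $C$-module}\,\}.
\]
Since $\Lambda$ contains the multiplications by elements of $E$, such an $I$ is an ideal of $E_{C}$.
It is the annihilator of $E_{C}/I$ in $E_{C}$, so distinct points of $W_{E}$ give non-isomorphic modules.
Let $K$ be the fraction field of $R^{q}$ and let $\eta_{E}\in W_{E}(K)$ be the zero ideal.
Closures are taken with the reduced structure.

\begin{lem}\label{lem-moduli}
The functor $W_{E}$ is represented by an $X_{e}$-scheme.
The closure of $\eta_{E}$ is an irreducible component of $W_{E}$.
It is $\FB_{e}(X)$ for $E=R$ and $\GHilb(M)$ for $E=S^{q}$.
\end{lem}

\begin{proof}
We decompose $W_{E}$ according to the rank $r$ of the quotient. The part with $r=0$ is $X_{e}$.
Let $r\ge1$, and consider a point of $\Hilb_{r}(\Spec E)$ with values in a $k$-algebra $C$.
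This is a quotient algebra $Z$ of $E\otimes_{k}C$ which is locally free of rank $r$ over $C$,
and it contains $C$ as a subbundle. It comes from a point of $W_{E}$, necessarily unique, exactly when
\begin{itemize}
\item the map $R^{q}\to Z/C$ vanishes, so that $C$ is an $R^{q}$-algebra and $Z=E_{C}/I$ for an ideal $I$, and
\item the map $I\to Z$ induced by each element of $\Lambda$ vanishes.
\end{itemize}
The vanishing of a map to a vector bundle is a closed condition.
So the rank $r$ part of $W_{E}$ is a closed subscheme of $\Hilb_{r}(\Spec E)$.

Now let $r$ be the rank of $E$ over $R^{q}$. Over a dense open subset $U\subset X_{e}$
on which $E$ is free, the only quotient of rank $r$ is the one with $I=0$.
Thus $U$ is an open subscheme of $W_{E}$. It has generic point $\eta_{E}$ and parametrizes the general fibers of
$\Spec E\to X_{e}$. Its closure is therefore an irreducible component of $W_{E}$, and is by definition
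$\FB_{e}(X)$ or $\GHilb(M)$.
\end{proof}

\subsection{The isomorphism}

Together with Lemma \ref{lem-moduli}, the following proves Theorem \ref{thm-main} (3).

\begin{thm}\label{thm-moduli}
The equivalence $N\mapsto\varepsilon N$ induces an isomorphism of $X_{e}$-schemes
\[
W_{R}\to W_{S^{q}},\qquad I\mapsto\rho(I),
\]
which restricts to an isomorphism $\FB_{e}(X)\to\GHilb(M)$.
\end{thm}

\begin{proof}
By \eqref{eq-full}, $\varepsilon$ remains full in $D_{C}$ for every $C$.
So $N\mapsto\varepsilon N$ is an equivalence $D_{C}\lmodules\to A_{C}\lmodules$, and it commutes with
base change. It sends $R_{C}$ to $(S^{q})_{C}$. Hence $I\mapsto\rho(I)$ is a bijection between the
submodules of these two modules, and $\varepsilon(R_{C}/I)=(S^{q})_{C}/\rho(I)$.

As a $C$-module, $\varepsilon N$ is a direct summand of $N$.
Conversely $N$ is a direct summand of $(\varepsilon N)^{\oplus q^{d}}$, since by \eqref{eq-full} the map
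$m\mapsto(\varepsilon w_{j}m)_{j}$ has the left inverse $(m_{j})_{j}\mapsto\sum_{j}u_{j}m_{j}$.
So $N$ is projective over $C$ if and only if $\varepsilon N$ is.

We have obtained a bijection $W_{R}(C)\to W_{S^{q}}(C)$ functorial in $C$, that is, an isomorphism of schemes.
It sends $\eta_{R}$ to $\eta_{S^{q}}$, and hence the closure of the one onto the closure of the other.
\end{proof}

Two birational models of $X_{e}$ admit at most one isomorphism over $X_{e}$.
So the inverse of this isomorphism is the one found in \cite{Y1}.

\subsection{Comparison with stability}

Let $\theta$ be an additive integer-valued function on representations of $G$ with $\theta(k[G])=0$.
A family of \emph{$\theta$-stable $G$-constellations} \cite{CI} over $C$ is a module over
$A_{C}=(S^{q}*G)_{C}$ which is finitely generated and projective over $C$, and
whose geometric fibers are regular representations with $\theta>0$ on all nonzero proper submodules.
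Families which differ by a line bundle on $\Spec C$ are identified.

In \cite[\S 3.1]{TY}, the dimension vector of a $D$-module $N$ lists the multiplicities of the irreducible
representations in $\varepsilon N$. So the corresponding stable $D$-modules are those $N$ for which $\varepsilon N$ is a
$\theta$-stable $G$-constellation. By the proof of Theorem \ref{thm-moduli}, the equivalence
identifies the two moduli functors for every $\theta$.

\begin{cor}
Suppose that $\theta$ is positive on all nontrivial irreducible representations.
Then these two moduli functors are represented by corresponding open and closed subschemes of $W_{R}$ and $W_{S^{q}}$,
which have $\FB_{e}(X)$ and $\GHilb(M)$ respectively as irreducible components.
\end{cor}

\begin{proof}
We use the standard argument of \cite[p.~266]{CI}. In a constellation, a nonzero submodule which misses the
invariant line has $\theta>0$. A proper submodule which contains this line has $\theta<0$,
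because its quotient has $\theta>0$. So stability means that the invariant line generates the module.
A stable family $N$, twisted by the inverse of the line bundle $N^{G}$, is thus canonically a quotient of $(S^{q})_{C}$.
Conversely every point of $W_{S^{q}}(C)$ whose fibers are regular representations is a stable family.
This condition on the fibers is open and closed, since the isotypic summands of the universal quotient are
vector bundles, and it holds at the free orbits. Now apply Lemma \ref{lem-moduli} and Theorem \ref{thm-moduli}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} M. Auslander, \emph{On the purity of the branch locus}, Amer. J. Math. 84 (1962), 116--125.

\bibitem{BL} K. A. Brown and M. Lorenz, \emph{Grothendieck groups of invariant rings and of group rings},
J. Algebra 166 (1994), 423--454.

\bibitem{Br} R. M. Bryant, \emph{Symmetric powers of representations of finite groups}, J. Algebra 154 (1993), 416--436.

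\bibitem{CI} A. Craw and A. Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient},
Duke Math. J. 124 (2004), 259--307.

\bibitem{GKMW} J. Gaddis, E. Kirkman, W. F. Moore and R. Won,
\emph{Auslander's Theorem for permutation actions on noncommutative algebras}, arXiv:1705.00068.

\bibitem{Ha} N. Hara, \emph{F-blowups of F-regular surface singularities}, Proc. Amer. Math. Soc. 140 (2012), 2215--2226.

\bibitem{HS} M. Hashimoto and P. Symonds, \emph{The asymptotic behavior of Frobenius direct images of rings of invariants},
arXiv:1509.02592.

\bibitem{IN} Y. Ito and I. Nakamura, \emph{McKay correspondence and Hilbert schemes},
Proc. Japan Acad. Ser. A Math. Sci. 72 (1996), 135--138.

\bibitem{KT} J. Koll\'ar and P. H. Tiep, \emph{Symmetric powers}, arXiv:2303.15596.

\bibitem{La} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, 1999.

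\bibitem{LY} C. Liedtke and T. Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities},
arXiv:2304.14711.

\bibitem{SVdB} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic},
Proc. London Math. Soc. 75 (1997), 32--62.

\bibitem{TY} Y. Toda and T. Yasuda, \emph{Noncommutative resolution, F-blowups and $D$-modules}, arXiv:0810.1804.

\bibitem{Y1} T. Yasuda, \emph{Universal flattening of Frobenius}, arXiv:0706.2700.

\bibitem{Y2} T. Yasuda, \emph{Pure subrings of regular local rings, endomorphism rings and Frobenius morphisms},
arXiv:1108.5797.

\end{thebibliography}

\end{document}
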